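\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\M}{\boldsymbol{M}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rexp}{\mathbb{R}_{\mathrm{exp}}}
\newcommand{\Ran}{\mathbb{R}_{\mathrm{an}}}
\newcommand{\Ranexp}{\mathbb{R}_{\mathrm{an,exp}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ldim}{ldim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Stable formulas and stable forking in o-minimal fields}
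\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C64; Secondary 03C45}
\thanks{\textit{Key words and phrases}. o-minimality, stable formulas, equations, thorn-forking, real exponential field}

\begin{document}

\begin{abstract}
We classify the stable formulas, with arbitrary parameters, in every o-minimal expansion of a real closed field: they are the formulas which are Boolean combinations of $\bigvee$-definable equations. Definable equations suffice exactly when thorn-forking is witnessed by stable formulas. We show that this holds in $\Rexp$, using Ax's theorem, and that it fails in $\Ran$ and $\Ranexp$. In $\Qq_p$, even $\bigvee$-definable equations do not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Much of stability theory can be developed one formula at a time, and so it remains available inside unstable theories. To use it there, one needs to know which formulas are stable, and how much of the ambient geometry they detect. The second question is the subject of the stable forking conjecture for simple theories, recently refuted in \cite{FM}, and of its counterpart for thorn-forking (\cite{Ons}, \cite{EO}). The first was taken up for ordered structures by Hoffmann, Tran and Ye \cite{HTY}, who considered dense linear orders, divisible ordered abelian groups, and real closed fields with Archimedean parameters; see also \cite{Gir} for ordered vector spaces. They asked what happens with arbitrary parameters, and in structures such as $\Rexp$, $\Ran$ and $\Qq_p$. In this paper we answer the first question for all o-minimal expansions of real closed fields, and we show that the form of the answer is governed by the second.

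The description in \cite{HTY} is in terms of special stable sets, that is, sets $Z\cap(X\times Y)$ where $Z$ is defined without quantifiers and without the order. These do not suffice in real closed fields, where \cite{HTY} works up to a notion of order-free isomorphism. The following example explains why we take a different route.

\begin{example}
The set $D'=\{(x_1,x_2;y_1,y_2)\mid x_1=y_1,\ x_2=y_2,\ x_1<x_2\}$ is special stable. The map $(x_1,x_2;y_1,y_2)\mapsto(x_1;y_2)$ respects the division of variables, is a bijection from the diagonal onto the plane, and takes $D'$ onto $\{(x;y)\mid x<y\}$. Thus an order-free isomorphism, as defined in \cite{HTY}, can carry a special stable set onto an unstable one.
\end{example}

From now on, $T$ is a complete o-minimal theory extending the theory of real closed fields, and $\M$ is its monster model. Following Srour (see \cite{PS}), a definable set $E\subseteq\M^{(x;y)}$ is an {\bf equation} if there is no sequence $(a_i,b_i)_{i<\omega}$ with $(a_i,b_j)\in E$ for all $i<j$ and $(a_i,b_i)\notin E$ for all $i$. Equations are the model-theoretic analogue of Zariski closed sets. Their Boolean combinations are stable, but the converse can fail even in a stable theory; see \cite{MPZ}. A {\bf $\bigvee$-definable equation} is the union of a small directed family $(E_k)$ of definable sets such that for every $k$ there is $l$ for which no sequence $(a_i,b_i)_{i<\omega}$ has $(a_i,b_j)\in E_k$ for all $i<j$ and $(a_i,b_i)\notin E_l$ for all $i$.

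Borrowing a word from \cite{HTY}, we say that $D\subseteq \M^{(x;y)}$ has a {\bf slope} if there are a nonempty open interval $I$ and definable maps $\alpha:I\to\M^x$ and $\beta:I\to\M^y$ such that, for distinct $s,t\in I$, we have $(\alpha(s),\beta(t))\in D$ if and only if $s<t$. Our first result is proved in Section~\ref{sec:omin}.

\begin{theorem}\label{thm:A}
For a definable set $D\subseteq\M^{(x;y)}$, the following are equivalent:
\begin{enumerate}
\item $D$ is stable;
\item $D$ has no slope;
\item $D$ is a finite Boolean combination of $\bigvee$-definable equations.
\end{enumerate}
\end{theorem}

In particular, stability is a definable property in families (Corollary~\ref{cor:uniform}). The equivalence of (1) and (2) is close in spirit to the work of Hasson and Onshuus \cite{HO}, who found orders in unstable structures definable in o-minimal theories. The main point is (3). It rests on the observation that, although $T$ need not have any Zariski topology, the union of all $A$-definable sets of dimension at most $d$ is always a $\bigvee$-definable equation.

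One would like to replace the unions in (3) by definable sets. Here is the obstruction.

\begin{example}\label{ex:helicoid}
Identify $\Rr^2$ with $\Cc$, and consider the set
$$B=\{(x,u;y,v)\in(\Cc\times\Rr)^2\mid |u-v|<1\text{ and } x-y\in\Rr_{>0}\,e^{i(u-v)}\},$$
which is definable in $\Ran$. It says that the difference of two points lies on a piece of a helicoid. The edge of this piece gives $B$ a slope, and taking a longer piece only moves the edge, while the whole helicoid is not definable. We will see that every stable definable set containing $B$ has interior. So there is a dependence between $(x,u)$ and $(y,v)$ which no stable formula detects.
\end{example}

In $T$, thorn-independence is independence in the pregeometry $\dcl$ \cite{Ons}. We say that $T$ has {\bf stable thorn-forking} if, whenever $a$ and $b$ are dependent over $A$, there is an $A$-definable stable set $D\ni(a,b)$ such that $a'$ and $b$ are dependent over $A$ for all $(a',b)\in D$. In Section~\ref{sec:forking} we show that undetected dependence is the only obstruction, and that it always is one.

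\begin{theorem}\label{thm:B}
The following are equivalent, where all sets are definable and $(x;y)$ ranges over all divisions of variables:
\begin{enumerate}
\item $T$ has stable thorn-forking;
\item every nowhere dense set is contained in a nowhere dense stable set;
\item every set is contained in a closed stable set of the same dimension;
\item every stable set is a Boolean combination of closed stable sets;
\item every stable set is a Boolean combination of equations.
\end{enumerate}
\end{theorem}

For real closed fields, (3) holds by taking the Zariski closure, so the theorem covers semialgebraic sets with arbitrary parameters. In Sections~\ref{sec:exp} and~\ref{sec:an} we decide the transcendental cases.

\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item The theory of $\Rexp$ has stable thorn-forking. Hence its stable formulas are exactly the Boolean combinations of equations.
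\item No o-minimal expansion of the real field which defines $\sin|_{[0,1]}$ has stable thorn-forking. Hence $\Ran$ and $\Ranexp$ have stable formulas which are not Boolean combinations of equations.
\end{enumerate}
\end{theorem}

Part (1) does not assume Schanuel's conjecture. We also show that Theorem~\ref{thm:A} is specific to the o-minimal setting: in $\Qq_p$, a stable set need not be a Boolean combination of $\bigvee$-definable equations (Proposition~\ref{prop:padic}). We do not know what the right description is for $\Qq_p$, and we do not treat multi-ordered fields, the remaining case mentioned in \cite{HTY}.

\subsection*{Notations and conventions}
Tuples are finite, ``definable'' allows parameters, and $A$ and $C$ are small subsets of $\M$. Recall that $\dcl(A)$ is an elementary submodel. Stable sets and equations are definable unless we say otherwise. As in \cite{HTY}, the notation $\M^{(x;y)}$ records a division of variables, and a set $X\times Y$ with $X\subseteq\M^x$ and $Y\subseteq\M^y$ definable is {\bf rectangular}. A {\bf product map} is a map $f\times g$ with $f(x)$ and $g(y)$ definable.

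We write $\dim(a/A)$ for the $\dcl$-dimension, and $\dim p=\dim(a/A)$ if $p=\tp(a/A)$. The tuple $a$ is {\bf generic} over $A$ if $\dim(a/A)=|a|$, and $a,b$ are {\bf independent} over $A$ if $\dim(a,b/A)=\dim(a/A)+\dim(b/A)$. Types over small sets are identified with their sets of realizations. Topological terms refer to the order topology. Our reference for o-minimality is \cite{vdD}.

\section{Preliminaries}\label{sec:prelim}

A {\bf ladder} for $D\subseteq\M^{(x;y)}$ is a sequence of pairs $(a_i,b_i)$ such that $(a_i,b_j)\in D$ if and only if $i\leqslant j$. A {\bf semi-ladder} is a sequence with $(a_i,b_j)\in D$ for $i<j$ and $(a_i,b_i)\notin D$ for all $i$. By compactness, a definable set is stable if and only if its ladders have bounded finite length, and is an equation if and only if its semi-ladders do.

The next notion is due to Junker and Lascar \cite{JL}; the formulation with arrows follows \cite{MPZ}.

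\begin{definition}
For complete types $p(x;y)$ and $q(x;y)$ over $A$, write $p\to q$ if there is an $A$-indiscernible sequence $(a_i,b_i)_{i<\omega}$ with $(a_0,b_1)\models p$ and $(a_0,b_0)\models q$. An $A$-invariant set $E$ is {\bf indiscernibly closed} if $p\subseteq E$ and $p\to q$ imply $q\subseteq E$.
\end{definition}

By Ramsey's theorem and compactness, an $A$-definable set is an equation if and only if it is indiscernibly closed, and a union of $A$-definable sets is a $\bigvee$-definable equation if and only if it is indiscernibly closed. So equations are closed under finite unions and intersections. Stable sets are closed under Boolean combinations, and both classes are closed under preimages by product maps. Rectangular sets are equations, and so are zero sets of polynomials, by Noetherianity.

\begin{lemma}\label{lem:swap}
If a definable set is a Boolean combination of $\bigvee$-definable equations, then it is stable.
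\end{lemma}

\begin{proof}
Let $A$ contain all the parameters, and let $(a_i,b_i)_{i\in\Zz}$ be $A$-indiscernible. Set $p=\tp(a_0,b_1/A)$ and $p'=\tp(a_1,b_0/A)$. The sequences $(a_{2i+1},b_{2i})_{i<\omega}$ and $(a_{-2i-1},b_{-2i})_{i<\omega}$ show that $p\to p'$ and $p'\to p$. Hence our set contains both $p$ and $p'$ or neither, and so it has no $A$-indiscernible ladder.
\end{proof}

We will use the implicit function theorem and the constant rank theorem for definable $C^1$ maps, together with the following standard consequences of $C^1$ cell decomposition \cite[Chapters 4 and 7]{vdD} and saturation.

\begin{fact}\label{fact:omin}
\leavevmode
\begin{enumerate}
\item Suppose $S$ is $A$-definable, $w\in S$, and $\dim(w/A)=\dim S$. Then $S$ is a $C^1$ manifold near $w$, and all points of $S$ close enough to $w$ realize $\tp(w/A)$. Any $A$-definable map $F$ on $S$ is $C^1$ near $w$, and $\rk dF(w)=\dim(F(w)/A)$.
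\item If a set is type-definable over $A$ and all its points have dimension at most $d$ over $A$, then it is contained in an $A$-definable set of dimension at most $d$.
\end{enumerate}
\end{fact}

\begin{definition}
A {\bf free copy} of $(a,b)$ over $C$ is a pair $(a',b')$ such that $a'\equiv_Ca$, $b'\equiv_Cb$, and $a',b'$ are independent over $C$.
\end{definition}

\begin{lemma}\label{lem:arrow}
If $p\to q$ over $A$, then there are $C\supseteq A$ and $(a,b)\models q$ such that some free copy of $(a,b)$ over $C$ realizes $p$.
\end{lemma}

\begin{proof}
Extend a witnessing sequence to an $A$-indiscernible sequence $e_i=(a_i,b_i)$, $i\in\Zz$, and let $C=A\cup\{e_i\mid i<0\}$. By indiscernibility and finite character, $\dim(e_1/Ce_0)=\dim(e_1/C)$. So $(a_0,b_1)$ is a free copy of $(a_0,b_0)$ over $C$.
\end{proof}

Finally, we need limits of definable families. If $(E_z)$ is such a family and $\tau(z)$ is a definable global type, then $E_\tau=\{w\mid (w\in E_z)\in\tau\}$ is a definable set.

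\begin{lemma}\label{lem:limit}
If $\tau$ says that $E_z$ is nowhere dense, or has no ladder of length $n$, or has no semi-ladder of length $n$, then $E_\tau$ has the same property.
\end{lemma}

\begin{proof}
The set $E_\tau$ is the trace on $\M$ of $E_e$, where $e$ realizes $\tau$ in an elementary extension. This settles the last two properties. If $E_\tau$ contains an open box, then $E_e$ contains a product of infinite subsets of the line. A definable set containing such a product has full dimension, by induction on the number of coordinates.
\end{proof}

In particular, let $(\rho_g)$ be a definable action by product maps of the additive group, or of the positive multiplicative group. The {\bf limit of $E$ along $\rho$} is
$$\{w\mid \rho_g(w)\in E\text{ for all sufficiently large }g\}.$$
It is $\rho$-invariant and contains every $\rho$-invariant subset of $E$. By Lemma~\ref{lem:limit}, it is nowhere dense, stable, or an equation whenever $E$ is.

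\section{Large stable sets}\label{sec:large}

The goal of this section is to show that a set without a slope cannot distinguish between free copies of a pair. Note that stable sets have no slope: given a slope and $s_0<t_0<s_1<t_1<\cdots$ in $I$, the pairs $(\alpha(s_i),\beta(t_i))$ form a ladder.

For stable semialgebraic sets, the next proposition is due to Hoffmann, Tran and Ye \cite[Section 3]{HTY}. We follow their idea of looking at tangent spaces of the boundary.

\begin{prop}\label{prop:large}
Suppose $D\subseteq\M^{(x;y)}$ is $C$-definable and has no slope. Then there are finitely many $C$-definable open cells $U_i\subseteq\M^x$ and $V_j\subseteq\M^y$, with $\bigcup U_i$ and $\bigcup V_j$ dense, such that for all $i$ and $j$ one of $(U_i\times V_j)\cap D$ and $(U_i\times V_j)\setminus D$ is nowhere dense.
\end{prop}

\begin{proof}
Set $n=|x|+|y|$. Let $D_1$ and $D_0$ be the closures of the interiors of $D$ and of its complement. They cover $\M^n$, and $B=D_0\cap D_1$ is contained in the nowhere dense set $\bd(D)$.

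We claim that there is no $(a,b)\in B$ such that $\dim(a,b/C)=n-1$ and each of $a$ and $b$ is generic over $C$. Suppose otherwise. In a suitable neighborhood of $(a,b)$, the set $\bd(D)$ is the zero set of a definable $C^1$ function $F$ with $dF\neq0$, and the sets $\{F>0\}$ and $\{F<0\}$ are definably connected. As $(a,b)\in B$, one of them, say the first, is contained in $D$, and the other is disjoint from $D$. By Fact~\ref{fact:omin}(1), both projections of $\bd(D)$ are submersions at $(a,b)$. Hence neither $\partial F/\partial x$ nor $\partial F/\partial y$ vanishes there, and we can choose vectors $\xi$ and $\eta$ with $dF(\xi,0)=-1$ and $dF(0,\eta)=1$. Near the origin, the condition $F(a+s\xi,b+t\eta)=0$ defines a strictly increasing function $t=h(s)$, and $F(a+s\xi,b+h(t)\eta)$ has the sign of $t-s$. This is a slope, and the claim follows.

By the claim and compactness,
$$B\subseteq(X_0\times\M^y)\cup(\M^x\times Y_0)\cup B',$$
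where $X_0$, $Y_0$ and $B'\subseteq B$ are $C$-definable, $X_0$ and $Y_0$ are nowhere dense, and $\dim B'\leqslant n-2$. Let the $U_i$ and the $V_j$ be the open cells in $C$-definable cell decompositions compatible with $X_0$ and $Y_0$.

Suppose an open box $O\subseteq U_i\times V_j$ meets $B$. Pick $w\in O$ in the interior of $D$. The union of the lines joining $w$ to points of $B'$ has dimension less than $n$, so we can pick $w'\in O$ outside this union and in the interior of the complement of $D$. The segment from $w$ to $w'$ is definably connected and meets both $D_0$ and $D_1$. So it meets $B\cap O\subseteq B'$, a contradiction. Thus $U_i\times V_j$ is disjoint from $B$. Being definably connected, it is disjoint from $D_0$ or from $D_1$.
\end{proof}

For stable sets, part (1) below can also be deduced from the agreement of forking and thorn-forking on stable formulas \cite{Ons}.

\begin{cor}\label{cor:free}
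Let $D\subseteq\M^{(x;y)}$ be $C$-definable.
\begin{enumerate}
\item If $D$ has no slope, then it contains all free copies of $(a,b)$ over $C$ or none.
\item If $D$ is an equation and contains a free copy of $(a,b)$ over $C$, then $(a,b)\in D$.
\item If $D$ is closed and stable, then it is an equation.
\end{enumerate}
\end{cor}

\begin{proof}
Let $s$ and $t$ be subtuples of $a$ and $b$ which are $\dcl$-bases of $a$ and of $b$ over $C$. Write $a=f(s)$ and $b=g(t)$, with $f$ and $g$ total and $C$-definable. The free copies of $(a,b)$ are the images under $f\times g$ of the free copies of $(s,t)$.

(1) The preimage of $D$ under $f\times g$ has no slope, so Proposition~\ref{prop:large} applies to it. The free copies of $(s,t)$ are generic over $C$ and all lie in the same $U_i\times V_j$.

(2) Let $(a_i,b_i)_{i<\omega}$ be a coheir sequence over $\dcl(C)$ starting with $(a,b)$. Then $(a_0,b_1)$ is a free copy of $(a,b)$, so it lies in $D$ by (1). As $D$ is indiscernibly closed, $(a_0,b_0)\in D$.

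(3) By Fact~\ref{fact:omin}(1), $f\times g$ is continuous at $(s,t)$, and every generic point close enough to $(s,t)$ is a free copy of $(s,t)$. So every pair is a limit of its free copies, over any small set. Now apply (1) and Lemma~\ref{lem:arrow}.
\end{proof}

\section{Stable formulas in o-minimal fields}\label{sec:omin}

In algebraic geometry, a pair is a specialization of its free copies, and a specialization either lowers the dimension or is an isomorphism. The next lemma recovers this in an arbitrary o-minimal field. No analyticity is needed, because a bound on the rank of a Jacobian is a polynomial condition on its entries.

\begin{lemma}\label{lem:semicont}
Suppose $A\subseteq C$, and $(a',b')$ is a free copy of $(a,b)$ over $C$. Then
$$\dim(a,b/A)\leqslant\dim(a',b'/A).$$
If equality holds, then some free copy of $(a,b)$ over $C$ realizes $\tp(a,b/A)$.
\end{lemma}

\begin{proof}
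Let $s$ and $t$ be subtuples which are bases of $a$ and of $b$ over $C$, and let $s'$ and $t'$ be the corresponding subtuples of $a'$ and $b'$. Choose a tuple $c$ from $C$, generic over $A$, and total $A$-definable maps $f$ and $g$ such that $a=f(c,s)$ and $b=g(c,t)$. Set
$$F(z,u,v)=(f(z,u),g(z,v)),\qquad \Omega=\{(z,u,v)\mid (z,u)\equiv_A(c,s),\ (z,v)\equiv_A(c,t)\}.$$
Both $(c,s)$ and $(c,t)$ are generic over $A$. So $\Omega$ is open, and $F$ is $C^1$ near each of its points. The point $(c,s',t')\in\Omega$ is generic over $A$, whence
$$r:=\dim(a',b'/A)=\rk dF(c,s',t').$$

Each entry of $dF(c,u,v)$ is an $Ac$-definable function of $u$ alone or of $v$ alone; we extend it by zero where it is undefined. Therefore $\{(u;v)\mid\rk dF(c,u,v)\leqslant r\}$ is the preimage of an algebraic set under a product map, and so it is an equation. It contains $(s',t')$, which is a free copy over $Ac$ of every $(u,v)$ with $(c,u,v)\in\Omega$. By Corollary~\ref{cor:free}(2), it contains all such $(u,v)$. Applying automorphisms over $A$, we get
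$$\rk dF\leqslant r\quad\text{everywhere on }\Omega.$$
Set $w=(c,s,t)$, and let $S\ni w$ be $A$-definable of dimension $\dim(w/A)$. Then
$$\dim(a,b/A)=\rk d(F|_S)(w)\leqslant\rk dF(w)\leqslant r.$$

Suppose equality holds. As the rank is lower semicontinuous, $F$ has constant rank $r$ near $w$. So $F$ maps a neighborhood $O$ of $w$ onto a $C^1$ manifold $N$ of dimension $r$, and $F|_{S\cap O}:S\cap O\to N$ is a submersion at $w$. The realizations of $\tp(w/A)$ contain a neighborhood of $w$ in $S$. Hence the realizations of $\tp(a,b/A)$ contain a neighborhood of $(a,b)$ in $N$. It follows that $F(w'')\equiv_A(a,b)$ for all $w''$ close enough to $w$. Take $w''=(c,s'',t'')$, where $(s'',t'')$ is generic over $C$ and so close to $(s,t)$ that, in addition, $s''\equiv_Cs$ and $t''\equiv_Ct$. Then $F(w'')$ is the desired free copy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We saw in Section~\ref{sec:large} that (1) implies (2), and (3) implies (1) by Lemma~\ref{lem:swap}. Suppose $D$ is $A$-definable and has no slope, and let $p\to q$ over $A$. By Lemmas~\ref{lem:arrow} and~\ref{lem:semicont}, $\dim q\leqslant\dim p$. Moreover, if equality holds, then $p$ and $q$ are realized by free copies of one pair over some $C\supseteq A$. In that case, Corollary~\ref{cor:free}(1) shows that $p\subseteq D$ if and only if $q\subseteq D$. Consequently, the sets
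$$Z_d=\{w\in\M^{(x;y)}\mid\dim(w/A)\leqslant d\}\quad\text{and}\quad E_d=Z_{d-1}\cup(D\cap Z_d)$$
are indiscernibly closed. They are unions of $A$-definable sets, so they are $\bigvee$-definable equations, and
\[D=\bigcup_{d=0}^{|x|+|y|}(E_d\setminus Z_{d-1}).\qedhere\]
\end{proof}

\begin{cor}\label{cor:uniform}
For every definable family $(D_z)$ of subsets of $\M^{(x;y)}$ there is $n$ such that every $D_z$ with a ladder of length $n$ is unstable. In particular, the set of $z$ for which $D_z$ is stable is definable.
\end{cor}

\begin{proof}
For each choice of formulas, the condition that some of their instances define a slope of $D_z$ is first-order in $z$. So is the condition that $D_z$ has no ladder of length $n$. By Theorem~\ref{thm:A}, every $z$ satisfies one of these conditions. By compactness, finitely many of them suffice.
\end{proof}

\section{Stable formulas and stable forking}\label{sec:forking}

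We now prove Theorem~\ref{thm:B}. Call a set {\bf thin} if it is contained in a nowhere dense stable set. Finite unions of thin sets are thin. The substantial implication is from (5) to (2). Given a hypersurface $H$, we will build a nowhere dense stable set whose indiscernible closure forces $H\times H$ to be thin. This requires two lemmas.

\begin{lemma}\label{lem:nwd}
A nowhere dense Boolean combination $D$ of equations is contained in a nowhere dense equation.
\end{lemma}

\begin{proof}
Let the equations be $A$-definable. By compactness, it suffices to put each $(a,b)\in D$ in an $A$-definable nowhere dense equation. If $a$ or $b$ is not generic over $A$, a rectangular set will do. Otherwise, a free copy $(a',b')$ over $A$ is generic, and so it is not in $D$. Hence one of the given equations, say $E$, separates the two pairs. By Corollary~\ref{cor:free}(2), $(a,b)\in E$ and $(a',b')\notin E$. Apply Proposition~\ref{prop:large} to $E$. Both pairs lie in the same $U_i\times V_j$, and $(U_i\times V_j)\setminus E$ contains a generic point. So the equation $(U_i\times V_j)\cap E$ is nowhere dense.
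\end{proof}

The next fact combines \cite[Theorem 5]{SS} with \cite[Theorem 1.1]{CK}. For o-minimal fields it goes back to Dolich \cite{Dol}.

\begin{fact}\label{fact:SS}
A formula which does not divide over a small model $A$ of $T$ belongs to an $A$-definable global type.
\end{fact}

For $H\subseteq\M^{(x;y)}$, we view $H\times H$ as a subset of $\M^{(x^1,x^2;y^1,y^2)}$.

\begin{lemma}\label{lem:product}
If $H$ is definable and $H\times H$ is thin, then $H$ is thin.
\end{lemma}

\begin{proof}
Let $E\supseteq H\times H$ be nowhere dense and stable, and let $A$ be a small model over which $E$ and $H$ are defined. For $z,w\in\M^{(x;y)}$, set $E_z=\{w\mid(z,w)\in E\}$ and $E^w=\{z\mid(z,w)\in E\}$. These slices are stable, with a common bound on the length of ladders. The set $G$ of those $z$ for which $E_z$ is nowhere dense has nowhere dense complement.

Suppose $H$ is not thin. For $h_1,\ldots,h_k\in H$, the stable set $E^{h_1}\cap\cdots\cap E^{h_k}$ contains $H$. So it has interior, and it meets $G$. It follows that, for $h\in H$, the formula $z\in G\cap E^h$ does not divide over $A$. By Fact~\ref{fact:SS}, it belongs to an $A$-definable type $\tau$. The set $E_\tau$ is $A$-definable and contains $h$, and it is nowhere dense and stable by Lemma~\ref{lem:limit}. By compactness, finitely many such sets cover $H$, which is a contradiction.
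\end{proof}

\begin{prop}\label{prop:converse}
If every stable set is a Boolean combination of equations, then every nowhere dense definable set is thin.
\end{prop}

\begin{proof}
On a cell which is not open, some coordinate is a definable function of the others. Since stability is symmetric, it suffices to treat $B=\{(x,u;y)\mid u=f(x,y)\}$, where $f$ is a total definable function. Set
$$H=\{(x,u;y,v)\mid u-v=f(x,y)\}.$$
If $H$ is contained in a nowhere dense stable set $E$, then for generic $v_0$ the set $\{(x,u;y)\mid(x,u+v_0;y,v_0)\in E\}$ shows that $B$ is thin. By Lemma~\ref{lem:product}, it remains to show that $H\times H$ is thin.

Write the variables of $H\times H$ as $X=(\bar x,u_1,u_2)$ and $Y=(\bar y,v_1,v_2)$, where $\bar x=(x^1,x^2)$ and $\bar y=(y^1,y^2)$. Then $H\times H$ is defined by $\varepsilon_1=\varepsilon_2=0$, where
$$\varepsilon_k(X,Y)=u_k-v_k-f(x^k,y^k).$$
Fix $N>|X|+|Y|$, and let $P$ be the vector space of polynomials over $\M$ in $(\bar x,\bar y)$ of degree at most $N^2$. For $m\in P$, set
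$$D_m=\{(X;Y)\mid\varepsilon_1\neq0\text{ and }\varepsilon_2=m(\bar x,\bar y)\,\varepsilon_1\}.$$
This set is nowhere dense. We will show that it is stable for some $m$.

Call $m$ bad if there are $X_1,\ldots,X_N$ with distinct $\bar x$-parts and $Y_1,\ldots,Y_N$ with distinct $\bar y$-parts such that all the pairs $(X_i,Y_j)$ lie in $D_m$. For fixed $X_i$ and $Y_j$, this prescribes the values of $m$ at $N^2$ distinct points, and these are $N^2$ independent affine conditions on $P$. So the definable set of bad $m$ has dimension at most
$$N(|X|+|Y|)+\dim P-N^2<\dim P.$$
Fix $m$ which is not bad, and suppose $(X_i,Y_i)_{i<\omega}$ is a ladder for $D_m$. Passing to a subsequence, we may assume that the $\bar x$-parts are all equal or all distinct, and likewise for the $\bar y$-parts. They cannot be distinct on both sides, since $(X_i,Y_j)\in D_m$ for $i<N\leqslant j$. But once $\bar x$ is fixed, $\varepsilon_1$, $\varepsilon_2$ and $m$ are polynomials in $u_1,u_2$ and definable functions of $Y$. So the corresponding part of $D_m$ is a Boolean combination of equations, and has no infinite ladder. The same holds once $\bar y$ is fixed. Thus $D_m$ is stable.

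By the hypothesis and Lemma~\ref{lem:nwd}, $D_m$ is contained in a nowhere dense equation $E$. Let $\M^2$ act by adding the same vector to $(u_1,u_2)$ and to $(v_1,v_2)$. This action preserves $D_m$. Taking limits along the two coordinate subgroups in turn, we can arrange that it preserves $E$ as well.

Now let $(X,Y)\in H\times H$. For $i<\omega$, let $(X_i,Y_i)$ be its translate by the vector $i\cdot(1,m(\bar x,\bar y))$. At $(X_i,Y_j)$ we have $(\varepsilon_1,\varepsilon_2)=(i-j)\cdot(1,m(\bar x,\bar y))$. So $(X_i,Y_j)\in D_m\subseteq E$ whenever $i\neq j$. As $E$ is an equation, some $(X_i,Y_i)$ lies in $E$, and by invariance $(X,Y)\in E$. Therefore $H\times H\subseteq E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
$(1)\Rightarrow(2)$. Let $B$ be $A$-definable and nowhere dense. By compactness, it suffices to put each $(a,b)\in B$ in an $A$-definable nowhere dense stable set. If $a$ or $b$ is not generic over $A$, a rectangular set will do. Otherwise $a$ and $b$ are dependent, and we take $D$ witnessing this. The fiber of $D$ over $b$ contains no point generic over $Ab$, so it is nowhere dense. Let $Y\subseteq\M^y$ be the set of points over which the fiber of $D$ is nowhere dense. Then $D\cap(\M^x\times Y)$ is as required.

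$(2)\Rightarrow(3)$. We argue by induction on $d=\dim B$, the case $B=\emptyset$ being trivial. For all subtuples $x'$ of $x$ and $y'$ of $y$ with $|x'|+|y'|=d+1$, the projection of $B$ to $\M^{(x';y')}$ is contained in a nowhere dense stable set. Let $S$ be the intersection of the preimages of these sets. Then $S$ is stable, contains $B$, and has dimension $d$. By induction, $\cl(S)\setminus S$ is contained in a closed stable set $S'$ of dimension less than $d$. The set $S\cup S'$ is closed and stable.

$(3)\Rightarrow(1)$. Suppose $a$ and $b$ are dependent over $A$. Take an $A$-definable set containing $(a,b)$ of dimension $\dim(a,b/A)$, and a stable superset $Z$ of the same dimension. As $\dcl(A)\preceq\M$, we can take $Z$ to be $A$-definable. The set of $a'$ such that $(a',b)\in Z$ and $\dim(b/Aa')\geqslant\dim(b/A)$ is type-definable over $Ab$. It contains no realization of $\tp(a/A)$, since $\dim Z<\dim(a/A)+\dim(b/A)$. So it is disjoint from some $A$-definable $X\ni a$, and $Z\cap(X\times\M^y)$ witnesses the dependence.

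$(3)\Rightarrow(4)$. Let $D$ be nonempty and stable, and let $Z\supseteq\cl(D)\setminus D$ be closed and stable with $\dim Z<\dim D$. Then $D\cup Z$ is closed and stable, and
$$D=\big((D\cup Z)\setminus Z\big)\cup(D\cap Z).$$
The set $D\cap Z$ is stable and of smaller dimension, so we conclude by induction.

Finally, $(4)\Rightarrow(5)$ is Corollary~\ref{cor:free}(3), and $(5)\Rightarrow(2)$ is Proposition~\ref{prop:converse}.
\end{proof}

\section{Stable formulas in $\Rexp$}\label{sec:exp}

In this section $T$ is the theory of $\Rexp$, which is model complete and o-minimal \cite{Wil}. Definable sets are projections of zero sets of exponential polynomials, and the difficulty is that projections do not preserve equations. We will choose the hidden variables so that, at independent pairs, they take the form $f(x)+g(y)$. Their exponentials are then products, and all the relevant conditions become polynomial in functions of $x$ and functions of $y$.

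Fix a small model $K$ with $\Rexp\preceq K\preceq\M$. A {\bf span} is a $\Qq$-subspace $\Lambda\supseteq K$ of $\M$ such that $\Lambda/K$ has finite dimension. As in \cite{Zil} and \cite{Kir}, set
$$\delta(\Lambda)=\td(\Lambda,e^\Lambda/K)-\ldim_{\Qq}(\Lambda/K).$$

\begin{fact}\label{fact:exp}
\leavevmode
\begin{enumerate}
\item $\delta(\Lambda)\geqslant\dim(\Lambda/K)$ for every span $\Lambda$.
\item Every tuple $a$ is contained in a span $\Lambda$ with $\delta(\Lambda)=\dim(a/K)$. By (1), such a span is contained in $\dcl(Ka)$.
\item $\delta(\Lambda+\Lambda')+\delta(\Lambda\cap\Lambda')\leqslant\delta(\Lambda)+\delta(\Lambda')$.
\item Every $K$-definable set is a finite union of $K$-definable cells $S$ such that, for every polynomial $P$, the set $\{z\in S\mid P(z,e^z)=0\}$ is equal to $S$ or has smaller dimension.
\end{enumerate}
\end{fact}

In models of $T$, definable closure agrees with exponential-algebraic closure (\cite{Wil}, \cite[Theorem 4.2]{JW}). Given this, (1) and (2) are the consequences of Ax's theorem \cite{Ax} obtained in \cite[Theorems 1.2 and 1.3]{Kir}. The latter is stated there over the closure of the empty set, and its proof applies unchanged over any closed set. Item (3) holds because transcendence degree is submodular and linear dimension is modular. For (4), write the set as a fiber of an $\Rr$-definable set, and decompose the latter into analytic cells \cite{vdDM}. The real fibers of these cells have the stated property by the identity theorem. For polynomials of any given degree the property is first-order, so it holds for all fibers.

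A span $\Lambda$ containing a tuple $w$ is a {\bf hull} of $w$ if $\delta(\Lambda')>\delta(\Lambda)$ for every span $\Lambda'\subsetneq\Lambda$ containing $w$.

\begin{lemma}\label{lem:split}
Suppose $K\subseteq C$, the tuples $a$ and $b$ are independent over $C$, and $\Lambda$ is a hull of $(a,b)$. Then $\Lambda\subseteq\dcl(Ca)+\dcl(Cb)$.
\end{lemma}

\begin{proof}
Choose a tuple $c$ from $C$ with $\dim(a/Kc)=\dim(a/C)$ and $\dim(b/Kc)=\dim(b/C)$. Then $a$ and $b$ are independent over $Kc$. Let $\Lambda_1$ and $\Lambda_2$ be given by Fact~\ref{fact:exp}(2) for $(c,a)$ and $(c,b)$, and set $\Lambda^*=\Lambda_1+\Lambda_2\subseteq\dcl(Ca)+\dcl(Cb)$. Since $\Lambda_1\cap\Lambda_2$ contains $c$, Fact~\ref{fact:exp}(1) and (3) give
$$\delta(\Lambda^*)\leqslant\dim(c,a/K)+\dim(c,b/K)-\dim(c/K)=\dim(c,a,b/K)\leqslant\delta(\Lambda+\Lambda^*).$$
Using (3) again, we get $\delta(\Lambda\cap\Lambda^*)\leqslant\delta(\Lambda)$. As $\Lambda$ is a hull of $(a,b)$, this forces $\Lambda\subseteq\Lambda^*$.
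\end{proof}

Since $K$ can be chosen to contain any given parameters, the next result gives condition (2) of Theorem~\ref{thm:B}, and hence proves Theorem~\ref{thm:C}(1).

\begin{theorem}\label{thm:exp}
Every $K$-definable subset of $\M^{(x;y)}$ of dimension at most $d$ is contained in a $K$-definable equation of dimension at most $d$.
\end{theorem}

\begin{proof}
We argue by induction on $d$, starting from the empty set. By compactness and the inductive hypothesis, it suffices to put each point $w$ with $\dim(w/K)=d$ in a $K$-definable equation of dimension at most $d$.

Among the spans containing $w$ with $\delta=d$, take one of least linear dimension over $K$. By Fact~\ref{fact:exp}(1), it is a hull of $w$. Let $z$ be a basis of it modulo $K$. Then $w=\lambda(z)$, where $\lambda$ is an affine map with rational linear part and constant terms in $K$. Let $G$ be the set of $z'$ such that $(z',e^{z'})$ and $(z,e^z)$ satisfy exactly the same polynomial equations over $K$. This set is type-definable over $K$. These equations determine the linear relations of $z'$ modulo $K$, and the value of $\delta$ on any span generated by integer linear combinations of $z'$. Hence, for $z'\in G$, the span generated by $z'$ has $\delta=d$ and is a hull of $\lambda(z')$. In particular, $\dim(z'/K)\leqslant d$.

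By Fact~\ref{fact:omin}(2), $G$ is contained in a $K$-definable set of dimension at most $d$. Decompose that set as in Fact~\ref{fact:exp}(4), and let $S$ be the union of the cells which contain a point of $G$ of dimension $d$ over $K$. All points of dimension $d$ in such a cell satisfy the same equations $P(z',e^{z'})=0$ over $K$, so they all lie in $G$. Thus $S$ and $G$ have the same points of dimension $d$ over $K$. The same is then true of $X:=\lambda(S)$ and $\lambda(G)$. In particular, $w\in X$.

\medskip\noindent
{\it Claim.} If $p\to q$ over $K$, $p\subseteq X$, and $\dim q\geqslant d$, then $q\subseteq X$.

\medskip
By Lemmas~\ref{lem:arrow} and~\ref{lem:semicont}, we have $\dim p=\dim q=d$, and there are $(a',b')\models p$ and $(a'',b'')\models q$ which are free copies of one pair over some $C\supseteq K$. Write $(a',b')=\lambda(z')$ with $z'\in G$. By Lemma~\ref{lem:split}, $z'=f(a')+g(b')$ for some total $C$-definable maps $f$ and $g$. Each of the conditions
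$$\lambda\big(f(x)+g(y)\big)=(x,y)\qquad\text{and}\qquad P\big(f(x)+g(y),\,e^{f(x)}e^{g(y)}\big)=0,$$
where $P$ is a polynomial over $K$ and the product is taken coordinatewise, is a $C$-definable equation. By Corollary~\ref{cor:free}(1), each has the same truth value at $(a',b')$ and at $(a'',b'')$. So $z''=f(a'')+g(b'')$ lies in $G$, and $\lambda(z'')=(a'',b'')$. As this point has dimension $d$ over $K$, it lies in $X$. This proves the claim.

Consider the set of $w'\notin X$ such that $p\to\tp(w'/K)$ for some $p\subseteq X$. It is type-definable over $K$, and by the claim all its points have dimension less than $d$. By Fact~\ref{fact:omin}(2) and the inductive hypothesis, it is contained in a $K$-definable equation $E$ of dimension less than $d$. Then $X\cup E$ is indiscernibly closed, and so it is the desired equation.
\end{proof}

\section{Stable formulas in $\Ran$ and $\Qq_p$}\label{sec:an}

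In this last section we prove the two negative results, starting with the helicoid.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Let $T$ be the theory of an o-minimal expansion of the real field defining $\sin|_{[0,1]}$. Then $e^{i\theta}$ is definable on every bounded real interval, so the nowhere dense set $B$ of Example~\ref{ex:helicoid} is definable. By Theorem~\ref{thm:B}, it suffices to show that $B$ is not thin.

Suppose $E\supseteq B$ is nowhere dense and stable. We may assume that $E$ is defined over $\Rr$. The set $B$ is invariant under adding the same element to $x$ and $y$, under adding the same element to $u$ and $v$, and under multiplying $x$ and $y$ by the same positive scalar. Take limits of $E$ along the three coordinate groups of translations, and then along the dilations. Each step keeps the invariance obtained before, since translations commute and are normalized by dilations. Working from now on with real points, we have arranged that
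$$E=\{(x,u;y,v)\mid(x-y,u-v)\in W\},$$
where $W\subseteq\Cc\times\Rr$ is definable, nowhere dense, and invariant under positive dilations of $\Cc$.

Set $J=\{\theta\in\Rr\mid(e^{i\theta},\theta)\in W\}$. This set contains $(-1,1)$, and it meets every bounded interval in a finite union of points and intervals. Given $\theta\in\Rr$, consider the arcs of helices
$$\alpha(s)=(e^{i(\theta+2s)},\,\theta+s),\qquad\beta(t)=(-e^{i(\theta-2t)},\,t),\qquad |s|,|t|<1/2.$$
We have
$$\alpha(s)-\beta(t)=\big(2\cos(s+t)\,e^{i(\theta+s-t)},\ \theta+s-t\big),$$
so $(\alpha(s),\beta(t))\in E$ if and only if $\theta+s-t\in J$. Neither $E$ nor its complement has a slope. Therefore some punctured neighborhood of $\theta$ is contained in $J$ or disjoint from $J$. As $\Rr$ is connected, the first alternative holds for every $\theta$, and $\Rr\setminus J$ is countable.

It follows that, for all but countably many $\theta$, we have $(re^{i\theta},\theta+2\pi k)\in W$ for all $r>0$ and $k\in\Zz$. So $W$ has infinite fibers over a dense subset of $\Cc$. This gives $\dim W=3$, a contradiction.
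\end{proof}

The two parts of Theorem~\ref{thm:C} together recover Bianconi's theorem \cite{Bia} that $\sin|_{[0,1]}$ is not definable in $\Rexp$.

We end with the $p$-adic field. The relation $\to$, its connection with $\bigvee$-definable equations, and the proof of Lemma~\ref{lem:swap} make sense in any theory. Below we work in a monster model of the theory of $\Qq_p$, with valuation $v$.

\begin{prop}\label{prop:padic}
Let $|x|=|y|=4$, and let $Z$ be defined by $x_3-y_3=x_1y_2$ and $x_4-y_4=x_2y_1$. Then
$$D=\{(x;y)\in Z\mid v(x_1-y_1)<v(x_2-y_2)\}$$
is stable, and it is not a Boolean combination of $\bigvee$-definable equations.
\end{prop}

\begin{proof}
Suppose $(a_i,b_i)_{i\in\Zz}$ is an indiscernible ladder for $D$. As $Z$ is an equation, the proof of Lemma~\ref{lem:swap} shows that all the pairs $(a_i,b_j)$ lie in $Z$. Taking the mixed difference over $i,j\in\{0,1\}$ in the first equation of $Z$, we see that $x_1$ or $y_2$ is constant along the ladder. Likewise, $x_2$ or $y_1$ is constant. If $x_1,x_2$ are constant, or $y_1,y_2$ are, then the inequality depends on one side only. If $x_1,y_1$ are constant, it reads $v(x_2-y_2)>\gamma$, which is empty or an equivalence relation. If $x_2,y_2$ are constant, it reads $v(x_1-y_1)<\gamma$, which is the complement of an equivalence relation. Each case is impossible, so $D$ is stable.

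Fix a small set $A$ and $n\geqslant1$. We will find types $q_n\to\cdots\to q_1$ over $A$ such that $q_k\subseteq D$ exactly when $k$ is odd. This suffices, because membership in an indiscernibly closed set changes at most once along such a chain.

Let $\tau(g)$ say that $g$ is an $m$-th power for all $m\geqslant 1$, and that $v(g)$ is below the value group of the monster model. By \cite{Mac}, this is a complete global type. It is invariant under automorphisms and under translations. Let $(s^l_i\mid 1\leqslant l\leqslant n,\ i<\omega)$, ordered lexicographically by $(l,i)$ and followed by $g,g'$, be a Morley sequence of $\tau$ over $A$. Set
$$\sigma(i_1,\ldots,i_n)=\Big(\sum_{l\text{ odd}}s^l_{i_l},\ \sum_{l\text{ even}}s^l_{i_l}\Big).$$
Let $q_k$ be the type over $A$ of the point of $Z$ with
$$(x_1,x_2)=\sigma(0,\ldots,0),\quad (y_1,y_2)=\sigma(\underbrace{1,\ldots,1}_{k},0,\ldots,0),\quad (y_3,y_4)=(g,g').$$
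Among the summands of $x_1-y_1$ and $x_2-y_2$ which do not cancel, $s^k_1$ has the least valuation. So $q_k\subseteq D$ exactly when $k$ is odd.

Fix $k\geqslant 2$. Let $a_i$ begin with $\sigma(0,\ldots,0,i,0,\ldots,0)$, and let $b_j$ begin with $\sigma(1,\ldots,1,j,0,\ldots,0)$, where $i$ and $j$ are in position $k$. If $k$ is odd, then $x_2$ and $y_2$ do not depend on $i$ and $j$, and we complete $a_i$ and $b_j$ by
$$(x_3,x_4)=(g+x_1y_2,\ g'),\qquad(y_3,y_4)=(g,\ g'-x_2y_1).$$
If $k$ is even, then $x_1$ and $y_1$ do not depend on $i$ and $j$, and we use
$$(x_3,x_4)=(g,\ g'+x_2y_1),\qquad(y_3,y_4)=(g-x_1y_2,\ g').$$
In both cases all the pairs $(a_i,b_j)$ lie in $Z$, and $(a_i,b_i)_{i<\omega}$ is $A$-indiscernible. Since $\tau$ is invariant under translations, $(a_0,b_1)\models q_k$ and $(a_0,b_0)\models q_{k-1}$. Hence $q_k\to q_{k-1}$.
\end{proof}

\end{document}
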